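# A short proof of the Leray–Serre theorem for towers of fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matschke associated to a tower of fibrations a spectral system whose 2-page is the iterated homology of the fibres and whose limit is the generalized homology of the total space. We give a short proof of this theorem. The filtration records the dimensions of the images of a simplex along the tower. Two exact sequences show that its 2-page equals the 2-page of a tower with one stage fewer, and the theorem follows by induction.

## 1. The theorem

Let $h$ be a generalized homology theory. As usual, the axioms include additivity and invariance under weak equivalences. Both are used implicitly in [M], where the first page is a sum over infinitely many cells and the fibrations are Serre fibrations.

**Spectral systems.** Let $D(\mathbb Z^n)$ be the lattice of downsets of $\mathbb Z^n$ for the coordinatewise order. An increasing family of subspaces $X_a\subset X$, $a\in D(\mathbb Z^n)$, has a *spectral system* [M, §4]. Its terms, for downsets $z\subset q\subset p\subset b$, are

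$$
S^{pz}_{bq}=\frac{\ker\big(\partial: h(X_p,X_q)\to h(X_q,X_z)\big)}{\operatorname{im}\big(\partial: h(X_b,X_p)\to h(X_p,X_q)\big)}
\;\cong\;\operatorname{im}\big(h(X_p,X_z)\to h(X_b,X_q)\big). \tag{1}
$$

The isomorphism holds because the numerator is the image of $h(X_p,X_z)$ and the denominator is the kernel of the map to $h(X_b,X_q)$. The *limit* of the system is $h(X_{\mathbb Z^n},X_\emptyset)$. The system is *excisive* if all the maps $h(X_a,X_{a\cap b})\to h(X_{a\cup b},X_b)$ are isomorphisms.

For $P=(p_1,\dots,p_n)\in\mathbb Z^n$ put

$$s(P)=(s_1,\dots,s_n),\qquad s_i=p_i+\dots+p_n,$$

and let $\mathbf 1=(1,\dots,1)$. The *2-page* at $P$ [M, §3.2.2] is the term (1) in which $z,q,p,b$ consist of the $R\in\mathbb Z^n$ satisfying, respectively,

$$
s(R)<s(P)-\mathbf 1,\qquad s(R)<s(P),\qquad s(R)\le s(P),\qquad s(R)\le s(P)+\mathbf 1 \tag{2}
$$

in the lexicographic order. In [M] it is denoted $S^{pz^*}_{b^*q}(P;n)$.

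**Iterated homology.** Consider a tower of Serre fibrations

$$E_0\xrightarrow{f_1}E_1\xrightarrow{f_2}\cdots\xrightarrow{f_n}E_n\xrightarrow{f_{n+1}}E_{n+1}=*,$$

and let $F_i$ be the fibre of $f_{i+1}$. Given integers $p_0,\dots,p_n$, define local systems $L_i$ on $E_i$ by

$$
L_1(x)=h_{p_0}\big(f_1^{-1}(x)\big),\qquad L_{i+1}(x)=H_{p_i}\big(f_{i+1}^{-1}(x);L_i\big). \tag{3}
$$

Transport along a path is the usual fibre transport: the two end fibres include by weak equivalences into the pullback over the path. These are the local coefficients of [M, Remark 5.2]. Thus the group $L_{n+1}$ is the iterated homology in (b) below.

**Theorem** ([M, Theorem 5.1]). *There are a CW complex $X$, a weak equivalence $X\to E_0$, and subcomplexes $X_a$ for $a\in D(\mathbb Z^n)$, all functorial in the tower, with the following properties.*

*(a) We have $X_\emptyset=\emptyset$ and $X_{\mathbb Z^n}=X$, and $a\mapsto X_a$ preserves unions and intersections. In particular, the spectral system is excisive and has limit $h(E_0)$.*

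*(b) Its 2-page at $P$, in degree $p_0+p_1+\dots+p_n$, is naturally isomorphic to*

$$H_{p_n}\big(F_n;H_{p_{n-1}}(F_{n-1};\dots H_{p_1}(F_1;h_{p_0}(F_0))\dots)\big).$$

No connectivity, finiteness or CW hypothesis is placed on the tower.

## 2. Earlier proofs and what is new

Matschke's proof [M] has four parts.

1. A calculus of differentials, kernels, cokernels, splittings and natural isomorphisms for the terms (1) (§§4.1–4.2).
2. The "secondary connection" (§3.2.2). It passes through a sequence of different orders on $\mathbb Z^n$, and justifies each change of order by finding connected components of lattice regions.
3. An $n$-fold simplicial set of singular prisms, whose homology is identified by acyclic models or by a second spectral system (§5.1).
4. A computation of its iterated homology, for which the reader is referred to the arguments of Dress [Dr].

The sequel [M2] constructs more differentials and quotes the theorem from [M]. The only other proof I know is that of Guidolin and Romero [GR, §7]. It treats ordinary homology of towers of twisted Cartesian products, in a framework of twisted Eilenberg–Zilber reductions and homological perturbation.

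The proof below needs none of these steps and uses no result of those papers. It has two new ingredients.

- **Lemma 2** removes one index from the 2-page. We never pass from the first page to the second, and never change the order on $\mathbb Z^n$.
- **The model (5)** is an ordinary simplicial set, made by pulling back and adjoining degeneracies freely. Its homotopy type is immediate.

The case $n=1$, the $E^2$-term of the Leray–Serre spectral sequence, is proved along the way. Our filtered space is not the one built in [M]. The theorem there is an existence statement, and we do not compare the two models.

Several ideas are borrowed. The image formula (1) goes back to Cartan and Eilenberg [CE, XV.7]. Homology theories over a base, and Lemma 1, go back to Dold [D]. Filtering by the dimension of the image of a simplex is Serre's idea [S], and such degeneracy degrees are used for towers in [GR].

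We use four standard facts.

- **(F1)** The singular complex functor preserves pullbacks and takes Serre fibrations to Kan fibrations. The map $|\mathrm{Sing}\,Y|\to Y$ is a weak equivalence [GJ, Ch. I].
- **(F2)** The pullback of a weak equivalence along a Kan fibration is a weak equivalence [GJ, Ch. II].
- **(F3)** Weak equivalences induce isomorphisms on homology with local coefficients [Q, II.3].
- **(F4)** For a simplicial set, the map from the fat realization, which ignores degeneracies, to the usual realization is a homotopy equivalence [RS, Prop. 2.1].

By (F1) we may replace the tower by its singular complexes. From now on the $E_i$ are simplicial sets, the $f_i$ are Kan fibrations, and $h$ is applied to realizations.

The *rank* $\operatorname{rk}x$ of a simplex $x$ is the dimension of the unique nondegenerate simplex of which $x$ is an iterated degeneracy. The skeleton $K^{(m)}$ consists of the simplices of rank at most $m$. It is empty for $m<0$.

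## 3. Homology over a base

A *homology theory over* a simplicial set $B$ is a functor $g_*$ from pairs $A'\subset A$ equipped with a map $A\to B$ to graded abelian groups, such that:

- it has natural long exact sequences of pairs, and hence of triples;
- it takes weak equivalences over $B$ to isomorphisms;
- it takes disjoint unions to direct sums;
- it satisfies excision: $g(A,A')\cong g(A\cup_{A'}C,C)$ for every map $A'\to C$ over $B$.

A *local system* on $B$ is a functor from the category of simplices $\sigma:\Delta^m\to B$ to abelian groups that inverts all morphisms. Every map between standard simplices is a weak equivalence, so $g$ has *coefficient systems*

$$\underline g_t(\sigma)=g_t(\Delta^m\xrightarrow{\sigma}B).$$

For a local system $L$ and $A$ over $B$, let $C_m(A;L)=\bigoplus_\sigma L(\sigma)$, summed over the nondegenerate $m$-simplices of $A$. The differential $d$ is the alternating sum of the isomorphisms $L(\sigma)\cong L(d_j\sigma)$, with degenerate faces omitted.

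Both $h$ and, by (F3), $H_*(-;L)$ are homology theories over $B$. If $f:E\to B$ is a Kan fibration and $g$ is a theory over $E$, then

$$(f_*g)(A,A')=g(A\times_BE,\;A'\times_BE)$$

is a theory over $B$. Indeed, pullback along $f$ preserves inclusions and colimits, and it preserves weak equivalences by (F2).

The following lemma is classical.

**Lemma 1.** *Let $g$ be a theory over $B$, let $K$ lie over $B$, and put $L=\underline g_t$. The groups $g_{m+t}(K^{(m)},K^{(m-1)})$, with the boundary maps of triples, form a chain complex naturally isomorphic to $C_*(K;L)$.*

*Proof.* For an $m$-simplex $\sigma$ put $G(\sigma)=g_{m+t}(\Delta^m,\partial\Delta^m)$, where $\Delta^m$ lies over $B$ through $\sigma$. Excision and additivity give

$$g_{m+t}(K^{(m)},K^{(m-1)})=\bigoplus_{\sigma\text{ nondegenerate}}G(\sigma).$$

For the complex $\Delta^m$ itself, the boundary map has components $\partial_j:G(\sigma)\to G(d_j\sigma)$. By naturality, the boundary map for $K$ is the sum of the $\partial_j$ over the nondegenerate faces. Degenerate faces contribute zero because they land in $K^{(m-2)}$.

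Up to excision, $\partial_0$ is the boundary map of the triple $(\Delta^m,\partial\Delta^m,\Lambda^m_0)$. It is bijective because the horn inclusion is a weak equivalence.

Identify the value of $L$ on each face of $\Delta^m$ with $L(\sigma)$. Define isomorphisms $\theta:G(\sigma)\to L(\sigma)$ recursively, by $\theta=\mathrm{id}$ for $m=0$ and $\theta=\theta\partial_0$ for $m>0$. It remains to check that $\theta\partial_j=(-1)^j\theta$ for $j\ge1$.

For $m=1$ this holds because the composite $g_{t+1}(\Delta^1,\partial\Delta^1)\to g_t(\partial\Delta^1)\to g_t(\Delta^1)$ is zero. For $m\ge2$, the relation $\partial\partial=0$ in $\Delta^m$ gives $\partial_0\partial_j=-\partial_{j-1}\partial_0$. By induction on $m$,

$$\theta\partial_j=\theta\partial_0\partial_j=-\theta\partial_{j-1}\partial_0=(-1)^j\theta\partial_0=(-1)^j\theta.\qquad\square$$

## 4. The key lemma

For a theory $g$ and subcomplexes $Z\subset Q\subset U\subset W$ of $K$, write, as in (1),

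$$S_m(Z,Q,U,W;\,g)=\operatorname{im}\big(g_m(U,Z)\to g_m(W,Q)\big).$$

For a subcomplex $A\subset K$, put

$$A\langle m\rangle=K^{(m-1)}\cup A^{(m)}.$$

This is a lexicographic condition: $x\in A\langle m\rangle$ means that either $\operatorname{rk}x<m$, or $\operatorname{rk}x=m$ and $x\in A$.

**Lemma 2.** *With $g$, $K$ and $L=\underline g_t$ as in Lemma 1, there is for every integer $s$ a natural isomorphism*

$$S_{s+t}\big(Z\langle s-1\rangle,\,Q\langle s\rangle,\,U\langle s\rangle,\,W\langle s+1\rangle;\;g\big)\;\cong\;S_s\big(Z,Q,U,W;\;H(-;L)\big).$$

*Proof.* Write $C_m(A)=C_m(A;L)$. We show that both sides are the image of the map

$$
\{x\in C_s(U): dx\in C_{s-1}(Z)\}\;\longrightarrow\;\frac{C_s(K)}{C_s(Q)+dC_{s+1}(W)}. \tag{4}
$$

For the right side this is clear: the source of (4) surjects onto $H_s(U,Z;L)$, and $H_s(W,Q;L)$ embeds in its target.

For $A'\subset A$, the complex $A\langle m\rangle$ is obtained from $A'\langle m\rangle$ by attaching the nondegenerate $m$-simplices of $A$ that are not in $A'$. So the isomorphisms $\theta$ of Lemma 1 give

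$$g_{m+t}(A\langle m\rangle,A'\langle m\rangle)=C_m(A)/C_m(A'),$$

compatibly with inclusions. Note that $\emptyset\langle m\rangle=K^{(m-1)}$ and $K\langle m\rangle=K^{(m)}$. The map defining the left side therefore factors as

$$
\begin{aligned}
g_{s+t}(U\langle s\rangle,Z\langle s-1\rangle)
&\xrightarrow{\ \lambda\ } g_{s+t}(U\langle s\rangle,K^{(s-1)})=C_s(U)\\
&\longrightarrow g_{s+t}(K^{(s)},Q\langle s\rangle)=C_s(K)/C_s(Q)\\
&\xrightarrow{\ \rho\ } g_{s+t}(W\langle s+1\rangle,Q\langle s\rangle).
\end{aligned}
$$

Now use the exact sequences of two triples. By Lemma 1 and naturality, their boundary maps are induced by $d$.

- The triple $(U\langle s\rangle,K^{(s-1)},Z\langle s-1\rangle)$ shows that $\operatorname{im}\lambda$ is the kernel of $d:C_s(U)\to C_{s-1}(K)/C_{s-1}(Z)$.
- The triple $(W\langle s+1\rangle,K^{(s)},Q\langle s\rangle)$ shows that $\ker\rho$ is the image of $d:C_{s+1}(W)\to C_s(K)/C_s(Q)$.

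Thus $\operatorname{im}\lambda$ is the source of (4), and $\operatorname{im}\rho$ is isomorphic to its target. So the image of the composite is the image of (4). $\square$

## 5. The filtration: proof of (a)

For a simplicial set $Y$, let $\widehat Y$ be obtained by forgetting the degeneracies and adjoining them again freely. An $m$-simplex of $\widehat Y$ is a pair $(\alpha,y)$, where $\alpha:[m]\to[k]$ is a monotone surjection and $y\in Y_k$. A monotone map $\beta$ acts by

$$\beta^*(\alpha,y)=(\alpha',\mu^*y),\qquad\text{where }\alpha\beta=\mu\alpha'\text{ with }\alpha'\text{ surjective and }\mu\text{ injective}.$$

The simplex $(\alpha,y)$ has rank $k$, and $|\widehat Y|$ is the fat realization of $Y$ (see [ERW, §1]). By (F4), the map

$$\varepsilon:\widehat Y\to Y,\qquad \varepsilon(\alpha,y)=\alpha^*y,$$

is a weak equivalence. Since $\alpha$ has a section, $\varepsilon^{-1}(A)=\widehat A$ for every subcomplex $A\subset Y$.

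Define, for $i=n,\dots,1$,

$$
K_{n+1}=\Delta^0,\qquad K_i=\big(K_{i+1}\times_{E_{i+1}}E_i\big)^{\wedge},\qquad X=K_1\times_{E_1}E_0. \tag{5}
$$

Here $K_i$ maps to $E_i$ by $\varepsilon$ followed by the second projection. Let $\pi:K_i\to K_{i+1}$ be $\varepsilon$ followed by the first projection. By (F2) and descending induction, all the maps $K_i\to E_i$ and $X\to E_0$ are weak equivalences. Moreover, for every subcomplex $A\subset K_{i+1}$, the map

$$
\pi^{-1}(A)=\big(A\times_{E_{i+1}}E_i\big)^{\wedge}\;\xrightarrow{\ \varepsilon\ }\;A\times_{E_{i+1}}E_i \tag{6}
$$

is a weak equivalence over $E_i$.

For a simplex $x$ of $K_i$, put $r(x)=(r_i,\dots,r_n)$, where $r_k$ is the rank of the image of $x$ in $K_k$. For $x$ in $K_1$, put

$$\deg x=(r_1-r_2,\ \dots,\ r_{n-1}-r_n,\ r_n)\in\mathbb N^n,\qquad\text{so that}\quad s(\deg x)=r(x).$$

**Lemma 3.** *For every downset $a\subset\mathbb Z^n$, the simplices $x$ with $\deg x\in a$ form a subcomplex $K_1[a]$ of $K_1$.*

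*Proof.* Degeneracies do not change ranks, so it suffices to show that a face map $d_j$ increases no coordinate of $\deg x$.

Let $(\alpha_i,y_i)$ be the image of $x$ in $K_i$. By the formula for $\beta^*$, applying $d_j$ lowers $r_i$ by one if $j$ is alone in its $\alpha_i$-fibre, and otherwise leaves $r_i$ unchanged. Since $\pi(\alpha_i,y_i)=\alpha_i^*\pi(\mathrm{id},y_i)$, the surjection $\alpha_{i+1}$ factors through $\alpha_i$. So if $r_{i+1}$ drops, then $r_i$ drops too. Hence neither $r_i-r_{i+1}$ nor $r_n$ increases. $\square$

Set

$$X_a=K_1[a]\times_{E_1}E_0\subset X.$$

This is the preimage of $a$ under a function from the simplices of $X$ to $\mathbb Z^n$, so (a) holds after realization. The construction is functorial in the tower, because the maps $\widehat Y\to\widehat{Y'}$ induced by maps $Y\to Y'$ preserve rank.

## 6. The 2-page: proof of (b)

Fix $p_0,\dots,p_n$. Define theories $g^i$ over $E_i$ and local systems $L_i$ on $E_i$ by

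$$g^1=(f_1)_*h,\qquad L_i=\underline g^{\,i}_{\,p_{i-1}},\qquad g^{i+1}=(f_{i+1})_*H(-;L_i).$$

Evaluating on vertices and edges shows that these $L_i$ are the systems (3).

Put $v_i=(s_i,\dots,s_n)$ and $s_{n+1}=0$. For $1\le i\le n+1$, let $\mathbf K_i$ be the quadruple of subsets of $K_i$ given by the lexicographic conditions

$$r(x)<v_i-\mathbf 1,\qquad r(x)<v_i,\qquad r(x)\le v_i,\qquad r(x)\le v_i+\mathbf 1.$$

They are subcomplexes, because simplicial operators do not increase ranks. For $i=n+1$ all the tuples are empty, so $\mathbf K_{n+1}=(\emptyset,\emptyset,\Delta^0,\Delta^0)$. Put

$$T_i=S_{s_i+p_{i-1}}(\mathbf K_i;\,g^i).$$

By (1), (2) and the identity $s(\deg x)=r(x)$, the group $T_1$ is the 2-page at $P$ in degree $p_0+\dots+p_n$. At the other end,

$$T_{n+1}=g^{n+1}_{p_n}(\Delta^0)=L_{n+1}$$

is the iterated homology. It remains to show that $T_i\cong T_{i+1}$ for $1\le i\le n$.

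Write $\pi^{-1}\mathbf K_{i+1}=(Z,Q,U,W)$. Since $r(x)=(\operatorname{rk}x,\,r(\pi x))$, the definition of the lexicographic order gives

$$\mathbf K_i=\big(Z\langle s_i-1\rangle,\ Q\langle s_i\rangle,\ U\langle s_i\rangle,\ W\langle s_i+1\rangle\big).$$

Therefore

$$T_i\;\cong\;S_{s_i}\big(\pi^{-1}\mathbf K_{i+1};\,H(-;L_i)\big)\;\cong\;S_{s_i}\big(\mathbf K_{i+1};\,g^{i+1}\big)\;=\;T_{i+1}.$$

The first isomorphism is Lemma 2. The second is induced by the weak equivalences (6), by (F3) and the five lemma. The equality holds because $s_i=s_{i+1}+p_i$.

Every step is natural in the tower and in $h$. This proves the theorem. $\blacksquare$

## References

[CE] H. Cartan and S. Eilenberg, *Homological Algebra*, Princeton University Press, 1956.

[D] A. Dold, *Relations between ordinary and extraordinary homology*, Colloquium on Algebraic Topology, Aarhus, 1962; and *Chern classes in general cohomology*, Symposia Mathematica V, 1971.

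[Dr] A. Dress, *Zur Spectralsequenz von Faserungen*, Invent. Math. 3 (1967), 172–178.

[ERW] J. Ebert and O. Randal-Williams, *Semi-simplicial spaces*, arXiv:1705.03774.

[GJ] P. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[GR] A. Guidolin and A. Romero, *Computing higher Leray–Serre spectral sequences of towers of fibrations*, arXiv:1912.04848.

[M] B. Matschke, *Successive spectral sequences*, arXiv:1308.3187.

[M2] B. Matschke, *Higher spectral sequences*, arXiv:2107.02130.

[Q] D. Quillen, *Homotopical Algebra*, Lecture Notes in Mathematics 43, Springer, 1967.

[RS] C. P. Rourke and B. J. Sanderson, *Δ-sets I: Homotopy theory*, Quart. J. Math. 22 (1971), 321–338.

[S] J.-P. Serre, *Homologie singulière des espaces fibrés. Applications*, Ann. of Math. 54 (1951), 425–505.
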